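\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\del}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Tight contact structures on long Dehn fillings]{Tight contact structures on long Dehn fillings of hyperbolic 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a hyperbolic 3--manifold with any number of cusps. We prove that long Dehn fillings of $M$ which carry no tight contact structure, with either orientation, can accumulate only at multislopes determined by coherently oriented planar surfaces. If $M$ contains no such surface, all its long fillings carry tight contact structures. Near multislopes annihilated by a real cohomology class we construct taut foliations, and near the others we use contact invariants in sutured Floer homology.
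\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a compact, connected, oriented 3--manifold with boundary tori $T_1,\dots,T_k$, $k\geq1$, whose interior is hyperbolic of finite volume. A \emph{slope} on $T_i$ is a line in $H_1(T_i;\R)$. The \emph{multislopes} $\rho=(\rho_1,\dots,\rho_k)$ form a $k$--dimensional torus, and a rational multislope $r$ determines a Dehn filling $M(r)$. When $\rho$ is given, we call $T_i$ rational or irrational according to $\rho_i$. A properly embedded oriented surface is \emph{coherent} if on each $T_i$ its boundary curves are essential and parallel as oriented curves. We say that $\rho$ is
\begin{itemize}
\item \emph{null} if some nonzero class in $H^1(M;\R)$ vanishes on every $\rho_i$;
\item \emph{planar} if $M$ contains a connected, coherent planar surface with nonempty boundary, which meets each rational $T_i$ only in curves of slope $\rho_i$ and has at most two boundary curves on the irrational tori.
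\end{itemize}
We shall prove:

\begin{thm}\label{t:main}
Every multislope $\rho$ which is not planar has a neighbourhood $U$ with the following property. If $r\in U$ is rational and $r_i\neq\rho_i$ for all $i$, then $M(r)$ or $-M(r)$ carries a positive tight contact structure. If moreover $\rho$ is null, then $M(r)$ has a cooriented taut foliation, and both $M(r)$ and $-M(r)$ carry positive tight contact structures.
\end{thm}

\begin{cor}\label{c:all}
If $M$ contains no coherent planar surface with nonempty boundary then, once finitely many slopes are excluded on each $T_i$, every Dehn filling of $M$ carries a tight contact structure with at least one orientation. For arbitrary $M$, the same holds outside any given neighbourhood of the set of multislopes having a coordinate of length at most $6$.
\end{cor}

Here lengths are measured on disjoint horospherical tori, so each $T_i$ has finitely many slopes of length at most $6$.

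\begin{cor}\label{c:vol}
If infinitely many closed orientable hyperbolic 3--manifolds of bounded volume carry no tight contact structure with either orientation, then a sequence of them converges geometrically to a cusped manifold containing a coherent planar surface.
\end{cor}

These statements concern the existence problem for tight contact structures on irreducible 3--manifolds. Such structures exist when $b_1>0$ \cite{ET,Ga} and when there is an incompressible torus \cite{Co,HKM1}. Among small Seifert fibered manifolds one finds manifolds with no positive tight structure \cite{EH}, and tight structures which are not fillable and are detected by Heegaard Floer theory, as in the classification of Ghiggini, Lisca and Stipsicz \cite{GLS}. That classification was extended in \cite{CM,Ma}, and existence on Seifert fibered manifolds was settled in \cite{LS2}. What remains open is the case of hyperbolic rational homology spheres.

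The general results on Dehn fillings known to us start either from a link in a tight contact manifold, usually $S^3$ \cite{LWZ,LS1,MS}, or from a fibration over the circle \cite{BE,CH,HP}. For instance, Li, Wan and Zhou \cite{LWZ} treat all negative surgeries on knots in $S^3$. Theorem~\ref{t:main} needs neither hypothesis. The closest antecedents of its second part are the theorems of Li and Roberts \cite{LR}, for slopes near the longitude of a knot in $S^3$, and of Kalelkar and Roberts \cite{KaR}, for multislopes near the boundary of a fiber. We make essential use of the perturbation theory of Massoni and Zung \cite{MZ}, who also showed that planar surfaces obstruct such perturbations. Our main task is to construct a foliation to which their theory applies, for a class which may be irrational, nonfibered, and zero on some of the cusps.

The theorem falls short of settling the problem in bounded volume in two ways. It says nothing near planar multislopes, and away from null multislopes it does not let one choose the orientation.

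Section~\ref{s:normal} shows how to decompose a taut sutured manifold along a real cohomology class. Section~\ref{s:fol} constructs the foliations. Section~\ref{s:floer} recalls the contact invariant in sutured Floer homology and derives a criterion for tightness. The pieces are assembled in Section~\ref{s:proof}. All foliations, branched surfaces and contact structures are cooriented, and Floer homology has coefficients in $\Z/2\Z$.

\section{Decompositions from normal surface theory}\label{s:normal}

We use the language of \cite{Ga}. For a sutured manifold $(Z,\ga)$, the surface $\ga$ consists of annuli and of tori $T(\ga)$, and the rest of $\del Z$ is $R=R_+\cup R_-$.

A \emph{piece} is a connected taut sutured manifold $Z\subset M$, other than a ball, such that $\pi_1(Z)\to\pi_1(M)$ is injective, $T(\ga)\subset\del M$, and no component of $R$ is a torus. For example, $(M,\del M)$ is a piece. The core of each annulus of a piece is essential in $M$, since a connected taut sutured manifold in which such a core bounds a disc is a ball.

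The exterior $Z_B$ of a branched surface $B\subset Z$ is sutured, with $R_\pm$ determined by the coorientations of $B$ and $R$.

\begin{defn}
A branched surface $B$ in a piece $Z$ is \emph{regular} if:
\begin{enumerate}
\item[(B1)] The annuli of $\ga$ are fibered by arcs from $R_-$ to $R_+$, and the tori by oriented circles, positively transverse to $\del B$. Each component of $\del R$ crosses $\del B$ in at most one direction.
\item[(B2)] If a component $V$ of $R$ meets $B$, then the coorientation of $B$ points into each component of $V\setminus B$ somewhere, and out of it somewhere.
\item[(B3)] $B$ carries no torus, and each component of $Z_B$ is a piece or a product ball.
\end{enumerate}
\end{defn}

A surface $S$ is \emph{conditioned} if it satisfies (B1) and no nonempty family of circles of $\del S\cap R$ is zero in $H_1(R,\del R)$. This implies (B2). Hence a connected, incompressible, conditioned surface with nonempty boundary is regular if the decomposition along it is taut.

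\begin{thm}[{\cite[Lemmas 3.5, 3.12 and \S4]{Ga}, \cite[Theorems 2.6 and 4.17]{Sc}}]\label{t:gs}
Let $Z$ be a taut sutured manifold.
\begin{enumerate}
\item Each nonzero class in $H^1(Z;\Z)$ is dual to an incompressible conditioned surface such that the decomposition along it, or along any of its components, is taut.
\item Decompositions of $Z$ along product discs and product annuli are taut.
\item The following operation can be repeated only finitely many times: decompose along product discs until no essential one remains, then make a taut decomposition along a connected conditioned surface whose boundary is homologically nontrivial in the boundary of the manifold.\qed
\end{enumerate}
\end{thm}

To produce irrational slopes we need a version of (1) for real classes. Step~1 below follows \cite[\S2]{Sc}. The rest adapts least weight arguments from \cite{FO,Oe,TW}, using the parallelity bundle of \cite{La2}.

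\begin{prop}\label{p:real}
Let $Z$ be a piece. Every nonzero $u\in H^1(Z;\R)$ is dual to a regular branched surface with positive weights.
\end{prop}

\begin{proof}
Triangulate $\del Z$ so that $\del R$ is a union of edges, with one vertex on each component of $\del R$, on each closed component of $R$ and on each torus of $\ga$, and no other vertices. Extend this to a triangulation of $Z$; simplices need not be embedded. The \emph{weight} of a surface is the number of its intersections with the edges. Let $v$ be an integral class. By ``bounded'' we mean bounded independently of $v$.

{\bf Step 1: a taut surface dual to $v$.} Represent $v|_{\del Z}$ by an integral simplicial cocycle whose $\ell^1$--norm on $R$ is minimal. Add $l$ to its value on each edge running from $R_-$ to $R_+$. Let $C_l$ be the dual normal curve which crosses each edge in only one direction. For large $l$ it satisfies (B1), and by minimality it is conditioned.

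Fix a surface $S_0$ dual to $v$ with boundary $C_0$. Regard $R_\pm$ as properly embedded, with boundary the cores of the annuli. Let $\mathcal S_l$ be the set of oriented surfaces with boundary $C_l$ and no sphere components which are homologous to $S_0+lR_+$ modulo classes of tori. Let $m_l$ be the minimum of $-\chi$ on $\mathcal S_l$.

If $S\in\mathcal S_l$, the oriented sums $S+R_\pm$ lie in $\mathcal S_{l+1}$. Indeed, they contain no spheres, because the circles of $C_l$ are essential in the incompressible surface $R$. So the integers $m_l+l\chi(R_+)$ do not increase. They are also bounded below for fixed $v$. To see this, glue $S$ to the mirror image of $S_0$ in the double of $Z$ along $R$. The number of spheres and discs so obtained has an upper bound independent of $l$. Modulo tori, the class is a fixed one plus $l[R_+]$, and $R_+$ is norm minimizing in the double \cite[Lemma 3.7]{Ga}.

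Fix a large $l$ with $m_{l+1}=m_l-\chi(R_+)$, and take $S\in\mathcal S_l$ of least weight subject to $-\chi(S)=m_l$. We may discard torus components, and then $S$ is incompressible. The surfaces $R_\pm(Z_S)$ are isotopic to $S+R_\pm$, which minimize $-\chi$ in $\mathcal S_{l+1}$. By (B2) their closed components come from $S$ or $R$, so are not tori. Hence they are incompressible and norm minimizing, and $Z_S$ is taut. (If $R=\emptyset$, the index $l$ plays no role.)

The usual normalization moves reduce weight. None of them involves an edge in $\del Z$, since $S$ crosses such an edge in only one direction. We may therefore take $S$ normal.

{\bf Step 2: parallel discs.} A disc in the interior of $S$ has least weight among embedded discs with the same boundary, by the usual exchange of innermost discs. Up to normal isotopy, finitely many curves run through a given number of normal discs. Hence a disc in $S$ with boundary of bounded length has bounded weight.

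Consider the parallelity bundle of $S$. This is the $I$--bundle in $Z_S$ formed by thickening the regions between adjacent parallel normal discs, arcs and points. Each tetrahedron contains a bounded number of other regions, so the frontier of this bundle has bounded length. Call a component \emph{small} if a component of its horizontal boundary lies in a disc in the interior of $S$. The small components have bounded total weight.

We claim that in every other component $Q$, the coorientations of $S$ at the two ends of a fiber agree. This is clear if $Q$ meets $\del Z$. Otherwise, suppose that they disagree. If one boundary circle of a vertical annulus of $Q$ bounds a disc in $S$, so does the other. These discs lie outside the horizontal boundary of $Q$, because $Q$ is not small. Let $G$ be the union of the horizontal boundary and all such discs. It has no disc or sphere components, so $\chi(G)\leq0$. Replace $G$ by the essential vertical annuli of $Q$. The result is oriented and homologous to $S$, and contains no sphere because the annuli are essential. It has smaller weight and no larger $-\chi$, a contradiction.

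{\bf Step 3: the branched surface.} Obtain $B$ from $S$ by collapsing the fibers of the components which are not small. By Step~2 it is cooriented, and belongs to a finite list independent of $v$. It satisfies (B1). It also satisfies (B2): otherwise, adding plus or minus the coboundary of the set of vertices in an offending region would reduce the $\ell^1$--norm.

The manifold $Z_B$ is obtained from $Z_S$ by cutting along product discs and annuli and discarding products, so it is taut. An inessential annulus among these, together with two discs in $S$, bounds a ball which is a component of $Z_B$. Thus the other components are $\pi_1$--injective.

As $Z_B$ is taut, each of its components has $\chi(R_+)=\chi(R_-)$. So the coorientation of $B$ extends to a nowhere zero vector field on $Z$, and $B$ carries no sphere. Suppose that it carries a torus $T$. Since $T$ separates $M$, it passes through each sector at most once. Subtracting its weights from those of $S$ gives a member of $\mathcal S_l$ with the same Euler characteristic and smaller weight, which is impossible. By (B2), a closed component of $R(Z_B)$ is a component of $R$ or is carried by $B$. Hence $B$ is regular.

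Finally, let $H$ be the smallest rational subspace containing $u$. Choose integral classes $v_j\in H$ whose directions converge to that of $u$. We may assume that they all give the same $B$. The nonnegative weight systems on $B$ whose classes lie in $H$ form a rational polyhedral cone containing a positive system. Its image in $H$ is a closed rational cone, so it contains $u$. Since $u$ lies in no proper rational subspace of $H$, it is an interior point of the image. It is therefore the image of a relative interior point, which is a positive system.
\end{proof}

\section{Taut foliations near a null multislope}\label{s:fol}

In this section $\rho$ is a multislope which is not planar, and is annihilated by a class whose restriction to $\del M$ is nonzero. For each rational $T_i$ we choose one of the two sides of $\rho_i$ in the circle of slopes.

\subsection*{Good foliations}

A foliation of a sutured manifold is required to have $R$ as a union of leaves and to be transverse to $\ga$. On $\ga$ it must be transverse to fibrations as in (B1). An annulus with oriented core, bounded by closed leaves, has a holonomy $h\colon I\to I$. We say that it \emph{rises} if $h\geq\id$.

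A foliation of slope $\rho_i$ on a rational $T_i$ \emph{leans} if each nonclosed leaf crosses the annulus containing it in the same direction as do nearby lines on the chosen side of $\rho_i$. Once the leaves are cooriented, there is an orientation of $\rho_i$ for which this means that all annuli between closed leaves rise. We give $\rho_i$ this orientation at the moment when our construction first cuts $T_i$. A loop in $M$ is \emph{positive} if it is freely homotopic to a nonempty product of conjugates of the slopes oriented so far.

\begin{lem}\label{l:pos}
No positive loop is null--homotopic.
\end{lem}

\begin{proof}
Otherwise there is a singular planar surface in $M$ whose boundary consists of $m$ positively oriented slopes. Here $m\geq2$, as $\del M$ is incompressible. By \cite[Corollary 6.18]{Ga}, its class has Thurston norm at most $m-2$. Take a coherent norm minimizing representative without spheres. It has $m$ boundary curves, and capping them gives Euler characteristic at least $2$. So some component is planar, and $\rho$ is planar.
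\end{proof}

\begin{defn}
Let $X\subset M$ be sutured, with $T(\ga)\subset\del M$. A \emph{marking} of $X$ is a choice of some of its annuli, with their cores oriented so as to be positive loops. A foliation of a marked $X$ is \emph{good} if:
\begin{enumerate}
\item[(F1)] the marked annuli rise;
\item[(F2)] on each $T_i\subset T(\ga)$ it has slope $\rho_i$, and it leans if $\rho_i$ is rational;
\item[(F3)] no leaf is a torus, and each minimal set either is a compact leaf, or has an invariant transverse measure and meets an irrational torus.
\end{enumerate}
\end{defn}

We say that a marked $X$ \emph{reduces} to a finite union of pieces $Z$ if there is a marking of $Z$ such that $X$ has a good foliation whenever $Z$ does.

We shall often use the fact that, if $E$ is a connected noncompact surface, every foliated $I$--bundle over $\del E$ extends over $E$. The operations in the next two lemmas come from \cite[\S5]{Ga}; the point is to keep track of the direction of the holonomy.

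\begin{lem}\label{l:prod}
Let $X=Z\cup(P\times I)$ be marked, where $Z$ is a finite union of pieces, $P$ is a compact surface, and some components of $\del P\times I$ are glued to annuli of $Z$. If no component of $R(X)$ is a torus, then $X$ reduces to $Z$.
\end{lem}

\begin{proof}
Annuli of $Z$ to which nothing is glued keep their marking. Components of $P\times I$ which miss $Z$ get the product foliation. Call a gluing annulus \emph{simple} if its component of $P\times I$ contains no other gluing annulus. We use induction on the number of gluing annuli which are not simple.

{\bf Case 1: all are simple.} Let $Q$ be a component of $P$, glued along $c$. Call its other boundary circles \emph{outer}. We must extend a given holonomy $h$ along $c$ over $Q$.
\begin{itemize}
\item If $Q$ has positive genus, write $h$ as a commutator. This can be done separately on each interval where $h$ has no fixed point, since a translation is a commutator of affine maps.
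\item If some outer circle is unmarked, let it carry the holonomy $h$.
\item If two outer circles are marked with opposite signs relative to $\del Q$, write $h$ as the product of $\max(h,\id)$ and $\min(h,\id)$, and assign one factor to each, so that both rise.
\end{itemize}
In these cases we leave $c$ unmarked. In the remaining case $Q$ is planar and all outer circles are marked with the same sign. There is at least one, since $c$ is essential. Then $c$, suitably oriented, is positive. We mark it, and let one outer circle carry $h$.

In each case the other generators act trivially. Thus (F1) holds, and every closed leaf in $c\times I$ extends to a copy of $Q$. A minimal set of $Z$ as in (F3) meets the annuli in closed leaves, so it extends to a minimal set of the same kind. Every minimal set of $X$ which meets $Z$ contains, and hence equals, one of these. A leaf containing a copy of $Q$ is not a torus, because $c$ would separate it and is essential. So (F3) holds.

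{\bf Case 2: a gluing annulus $A$ is not simple.} Cut $X$ along $A$, obtaining $X_A$ with new annuli $A_Z$ and $A_P$ on the sides of $Z$ and $P$. Put $c_\pm=A\cap R_\pm(X)$. If $c_+$ separates its component of $R_+(X)$, let $E_+$ be the part on the side of $P$. Otherwise let $E_+$ be the half of the infinite cyclic cover dual to $c_+$ which starts from $c_+$ on that side. Define $E_-$ in the same way, using $c_-$ and the side of $Z$.

Slide the side of $Z$ upwards along $A$ by the full height of $A$. Lay $E_+\times I$ on top of $R_+$, glued to $A_Z$, and lay $E_-\times I$ beneath $R_-$, glued to $A_P$. If $E_\pm$ is noncompact its layer spirals, and we add the limiting leaf. The result is homeomorphic to $X$. The holonomy on an annulus of $X$ is the concatenation of its holonomy in $X_A$ with those on the circles of $\del E_\pm$ lying over it.

Let $X^*$ be obtained from $X_A$ by gluing the compact ones among $E_\pm\times I$ along $A_Z$ and $A_P$ only. Mark its annuli as the annuli of $X$ over which they lie. If $E_+$ or $E_-$ is noncompact, leave $A_Z$ or $A_P$ unmarked: any holonomy there extends over the layer, with trivial holonomy on all its other boundary circles. So a good foliation of $X^*$ gives a foliation of $X$ satisfying (F1) and (F2).

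A leaf meeting a spiralling layer accumulates on $R(X)$. Every new closed leaf, in $R(X^*)$ or in $X$, is a component of $R(X)$ or contains $c_\pm$ as an essential separating curve. Thus $R(X^*)$ has no torus component, and (F3) passes from $X^*$ to $X$. In $X^*$ the annulus $A_Z$ is simple or unglued, and simple annuli stay simple. So the induction hypothesis applies.
\end{proof}

For a marked piece $Z$, call $u\in H^1(Z;\R)$ \emph{admissible} if it is nonpositive on the marked cores and vanishes on $\rho_i$ for each $T_i\subset T(\ga)$.

\begin{lem}\label{l:spin}
Let $Z$ be a marked piece, and let $B\subset Z$ be a regular branched surface with positive weights, dual to an admissible class $u$. Suppose that each minimal set of the associated measured lamination which misses $R$ and the irrational tori is a compact leaf. Then $Z$ reduces to the union of the pieces of $Z_B$.
\end{lem}

\begin{proof}
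The weights define a measured foliation of the fibered neighbourhood $N(B)$ and a closed 1--form $\omega$ on $R$. Attach collars $R_\pm\times[0,\infty)$, foliated by $\pm dt+\omega=0$, and compactify them with copies of $R_\pm$. The result is again $Z$. Over a component $V$ of $R$ which misses $B$, the leaves are copies of $V$. If $V$ meets $B$, then by (B2) every leaf entering its collar contains a path along which $t\to\infty$, and so accumulates on $V$.

We now have a measured foliation of the complement of $Z_B$, tangent to $R(Z_B)$. It has cusps along those parts of the sutures of $Z_B$ which do not lie in $\ga$. Let $E$ be the union of the parts of leaves which issue from the cusps, and blow it up to $E\times I$. Let $X$ be the union of $Z_B$ and the compact components of $E\times I$. Mark each annulus of $X$ which lies entirely in a marked annulus of $Z$ or in a rational torus of $\ga$. In the latter case use the orientation of $\rho_i$ fixed above.

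Closed components of $R(X)$ are copies of components of $R$ or are carried by $B$, so they are not tori. Count the balls of $Z_B$ and collars of its annuli as part of the product. Lemma~\ref{l:prod} then shows that $X$ reduces to the pieces of $Z_B$.

Extend a good foliation of $X$ over the noncompact components of $E\times I$. We are free to prescribe the extension where these meet $\ga$. Hence we can make the holonomy trivial on each annulus of $\ga$ which lies in $X\cup(E\times I)$, between two closed leaves, but not entirely in $X$.

Let $A$ be a marked annulus of $Z$. If $u$ is negative on its core, all leaves in the interior of $A$ spiral upwards. If $u$ vanishes on its core, $A$ is a union of closed leaves and rising annuli. This proves (F1). A torus of $\ga$ which misses $B$ belongs to $X$. On a torus which meets $B$ the class $u$ is nonzero by (B1), so the slope is $\ker u=\rho_i$. If this is rational, the torus is a union of closed leaves and rising annuli. This proves (F2).

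An interior leaf of a noncompact component of $E\times I$ accumulates on leaves of the measured part or on $R$, and so lies in no minimal set. Hence a minimal set is a copy of a component of $R$, a minimal set of $X$, or a minimal set of the measured lamination which misses $R$. Now (F3) follows from the hypothesis and (B3).
\end{proof}

The next lemma says that the sign conditions never prevent us from decomposing further.

\begin{lem}\label{l:class}
Every marked piece $Z$ has an admissible class which is nonzero on $\del Z$.
\end{lem}

\begin{proof}
For $Z=M$ this is our hypothesis on $\rho$. Otherwise $\Sigma=\del Z\setminus T(\ga)$ is nonempty and contains no sphere. Let $g\geq1$ be the sum of the genera of its components. Let $W\subset H^1(\del Z;\R)$ consist of the restrictions of the classes on $Z$ which vanish on $\rho_i$ for all $T_i\subset T(\ga)$. By Poincar\'e duality, $\dim W\geq g$.

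Form the graph dual to the marked cores in $\Sigma$, and direct its edges by their coorientations. Evaluation on the cores maps $W$ to the space of real 1--cycles of the graph, which has dimension at most $g$. A nonzero element of the kernel gives the required class.

Suppose that the kernel is zero. Then the map is onto, and the graph has first Betti number $g$. So the cores cut $\Sigma$ into planar surfaces. If the graph has a directed cycle, a preimage of its negative gives the required class. If not, some vertex has at least one edge and only outgoing edges. The corresponding planar surface shows that a positive loop is null--homotopic, contrary to Lemma~\ref{l:pos}.
\end{proof}

\begin{prop}\label{p:good}
$M$ has a good foliation.
\end{prop}

\begin{proof}
We reduce $M$ to the empty set. Given a marked union of pieces, first cut along product discs until no essential one remains, and discard the balls. This is a reduction by Lemma~\ref{l:prod}. If a piece $Z$ is left, let $u$ be given by Lemma~\ref{l:class}.

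Suppose that $u$ is nonzero on an irrational torus of $T(\ga)$, and apply Proposition~\ref{p:real}. The measured lamination has finitely many minimal sets. If one of them misses $R$ and the irrational tori, its boundary consists of circles, and we replace it by a nearby weighted compact surface with parallel boundary circles. The weights stay positive and the class stays admissible. Lemma~\ref{l:spin} now gives a reduction which lowers the number of toral sutures.

Otherwise $u$ lies in the rational polyhedral cone of admissible classes which vanish on the irrational tori of $T(\ga)$. So we may take $u$ integral, and still nonzero on $\del Z$. Let $S$ be a component, with $[\del S]\neq0$, of the surface given by Theorem~\ref{t:gs}(1). By (B1) its class is again admissible. Apply Lemma~\ref{l:spin} with $B=S$.

The first alternative occurs at most $k$ times, so the process ends by Theorem~\ref{t:gs}(3).
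\end{proof}

\subsection*{Perturbation}

\begin{lem}\label{l:genus}
Every minimal set of a good foliation of $M$ contains a nonplanar leaf.
\end{lem}

\begin{proof}
Sphere leaves are excluded by Reeb stability. A compact leaf is coherent and has boundary slopes $\rho_i$, so it is not planar. Suppose that $\Lambda$ is a minimal set with an invariant transverse measure, which meets an irrational torus and has only planar leaves. Carry it by a branched surface, with positive weights $w$, transverse to a flow which is transverse to the foliation and tangent to $\del M$. Let $\widehat\chi$ be the Euler characteristic plus the number of boundary curves on rational tori. It defines a rational linear function on the smallest rational subspace $H$ containing $w$.

We claim that $\widehat\chi(w)\geq0$. Pass to the $\Z^d$--cover determined by the periods of the measure, where the leaves lie in level sets of a function. A box of $n^d$ fundamental domains cuts almost every leaf into compact planar surfaces. Each of their boundary circles either lies over a rational torus or meets the frontier of the box. Circles of the second kind have total measure $O(n^{d-1})$. Integrating Euler characteristics gives $n^d\widehat\chi(w)\geq-O(n^{d-1})$, which proves the claim.

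It follows that $\widehat\chi\geq0$ near $w$ in $H$. Rational weights there give a coherent surface with $\widehat\chi\geq0$ which meets an irrational torus and has slope $\rho_i$ on the rational ones. It has no sphere component, being transverse to a nonsingular flow in an irreducible manifold. Either some component has $\widehat\chi>0$, or all have $\widehat\chi=0$ and we choose one which meets an irrational torus. In both cases this component is planar, with at most two boundary curves on irrational tori. So $\rho$ is planar, a contradiction.
\end{proof}

Let $\Phi$ be a smooth, nonsingular, volume preserving flow on $M$ whose orbits fiber each $T_i$ by circles. Choose coordinates in which these circles have slope $\infty$. Let $\mathcal Z,\mathcal Z^+,\mathcal Z^-\subset\R^k$ be the sets of boundary multislopes of foliations, positive contact structures and negative contact structures positively transverse to $\Phi$. We use the following special cases of the results of Massoni and Zung.

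\begin{thm}[{\cite[Theorems A, C and E]{MZ}}]\label{t:mz}
\
\begin{enumerate}
\item Let $\F$ be a $C^0$--foliation transverse to $\del M$, each of whose minimal sets contains a nonplanar leaf. Then $T\F$ is $C^0$--approximated by positive (respectively negative) contact structures whose boundary foliation has pointwise higher (respectively lower) slope than a foliation isotopic to $\del\F$.
\item $\mathcal Z=\mathcal Z^+\cap\mathcal Z^-$.
\item Each rational point in the interior of $\mathcal Z$ is realized by a foliation transverse to $\Phi$ which meets $\del M$ in circles.\qed
\end{enumerate}
\end{thm}

\begin{prop}\label{p:taut}
If $r$ is rational, close enough to $\rho$, and $r_i\neq\rho_i$ for all $i$, then $M(r)$ has a taut foliation.
\end{prop}

\begin{proof}
There are finitely many choices of sides, so we may assume that $r_i$ lies on the chosen side of each rational $\rho_i$. Let $\F$ be a good foliation of $M$. It has no sphere or torus leaf, and each $T_i$ is fibered by closed transversals. Hence it has no dead end component and is taut. After the usual smoothing \cite{Ca,CKR}, it has smooth leaves, a continuous tangent plane field, and a smooth closed transversal through every point.

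Add finitely many Thom forms of interior transversals to closed 2--forms supported in collars of the $T_i$ and dual to the circle fibrations. This gives a closed 2--form positive on $T\F$. Its kernel defines a flow $\Phi$ as above.

By Lemma~\ref{l:genus} and Theorem~\ref{t:mz}(1), there are contact structures $\xi_\pm$ transverse to $\Phi$ with boundary slopes $s_i^-\leq\rho_i\leq s_i^+$. If $\rho_i$ is irrational both inequalities are strict, since transverse foliations of a torus cannot have the same irrational slope.

Let $\rho_i$ be rational, and say that the chosen side is that of higher slopes. If $s_i^+=\rho_i$, then $\del\xi_+$ has a closed leaf of slope $\rho_i$ which is transverse to a copy of $\del\F$. It lies in an annulus between closed leaves, and there $\del\F$ crosses it towards lower slopes. This contradicts leaning, so $s_i^+>\rho_i$. The other side is symmetric.

Rotating the contact planes in a collar lowers the boundary slopes of $\xi_+$, and raises those of $\xi_-$, by any amounts. So the open box $\prod_i(s_i^-,s_i^+)$ lies in $\mathcal Z^+\cap\mathcal Z^-$. It contains $r$ when $r$ is close to $\rho$. By Theorem~\ref{t:mz}(2) and (3) we obtain a foliation which extends by meridian discs to a taut foliation of $M(r)$.
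\end{proof}

\section{Contact invariants in sutured Floer homology}\label{s:floer}

\subsection*{Gluing maps}

Let $X$ be a balanced sutured manifold. A positive contact structure $\xi$, with convex boundary divided by the sutures, has an invariant $EH(\xi)\in SFH(-X)$ \cite{HKM2}. It vanishes if $\xi$ is overtwisted. If $X$ is a product, the group has rank one and is generated by the invariant of the standard structure. A negative contact structure $\xi'$ has an invariant in the dual space $SFH(X)$.

Enlarging $X$ by a contact manifold induces a gluing map. These maps compose naturally and preserve $EH$ \cite{HKM3}. They can be computed from contact handles \cite{JZ}. A 1--handle adds a band to a Heegaard diagram and acts by $\mathbf x\mapsto\mathbf x$. A 2--handle adds a band and two curves which meet in the band at a point $c$, and acts by $\mathbf x\mapsto\mathbf x\times c$.

For a contact layer $L=T^2\times I$ attached to the boundary, write $\Phi_L$ for the gluing map. We need three facts.
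\begin{enumerate}
\item[(H1)] The dual of the map which attaches $L$ to $-X$ is the map which attaches $L$ to $X$ along its other end \cite{JZ}.
\item[(H2)] If $L$ twists by more than $2\pi$, then $\Phi_L=0$. Indeed, $L$ is overtwisted or contains Giroux torsion \cite{Ho}, so $EH(L)=0$ \cite{GHV}. By naturality $\Phi_L$ factors through the map $\mathbf x\mapsto\mathbf x\otimes EH(L)$ which adds $L$ as a separate component.
\item[(H3)] Call a basis $(s,s')$ of $H_1(T^2;\Z)$ \emph{consecutive} if a positive basic slice with inner slope $s$ and outer slope $s'$ rotates $s$ to $s'$. If so, the map of a basic slice from $s$ to $s'$, followed by the map of the slice of opposite sign from $s'$ to $s'-s$, is exact. This is Honda's bypass triangle; see \cite{EVZ}.
\end{enumerate}

\subsection*{Pairing the two orientations}

Let $S$ be a decomposing surface without closed components, each of whose boundary curves crosses the sutures. A contact structure is \emph{adapted} to $S$ if $S$ is convex, with negative region a union of boundary parallel half--discs. Cutting gives a contact structure $\xi_S$ on $X_S$, and every contact structure on $X_S$ arises in this way \cite{HKM1,HKM2}.

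\begin{lem}\label{l:pair}
If a positive structure $\xi$ and a negative structure $\xi'$ are adapted to $S$, then
\[
\langle EH(\xi),EH(\xi')\rangle=\langle EH(\xi_S),EH(\xi'_S)\rangle.
\]
Consequently, every taut balanced sutured manifold carries a positive and a negative contact structure whose invariants pair to $1$.
\end{lem}

\begin{proof}
Let $X^0=S\times[-1,1]$ be an invariant neighbourhood of $S$ for $\xi$. Both $X^0$ and $X^0_S$ are product sutured manifolds on which $\xi$ is standard. One family of positive contact handles, attached along the outer faces $S\times\{\pm1\}$, builds $(X,\xi)$ from $X^0$ and $(X_S,\xi_S)$ from $X^0_S$. Write $\Psi$ for both induced maps.

One family of negative contact handles, attached along the two inner faces, reglues $X^0_S$ to the standard negative structure on $X^0$, and $(X_S,\xi'_S)$ to $(X,\xi')$. Let $\pi^0$ and $\pi$ be the duals of the induced maps. The map $\pi^0$ is an isomorphism of groups of rank one.

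The two families are attached in disjoint regions, so we can add both to a diagram for $X^0_S$. There $\Psi$ appends the points belonging to the positive handles, while $\pi$ and $\pi^0$ take the coefficient of the points belonging to the negative ones. Hence $\pi\Psi=\Psi\pi^0$. Evaluating on the generator gives $\pi(EH(\xi))=EH(\xi_S)$, which implies the formula.

A taut balanced sutured manifold can be decomposed to a product along surfaces of this kind \cite[Lemma 4.5 and Theorem 8.2]{Ju1}. The last statement follows by induction.
\end{proof}

\subsection*{A criterion for tightness}

The use of basic slices below follows \cite{EVZ,SV}; compare also \cite{LWZ}.

\begin{prop}\label{p:crit}
Let $N$ be hyperbolic with one cusp, and let $F\subset N$ be a connected, coherent, incompressible, norm minimizing surface. If a slope $\mu$ satisfies $|\del F\cdot\mu|>-\chi(F)$, then $N(\mu)$ or $-N(\mu)$ carries a positive tight contact structure.
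\end{prop}

\begin{proof}
Put $x=-\chi(F)>0$ and $h(s)=\del F\cdot s$, and orient $\mu$ so that $q=h(\mu)>x$. Let $N_s$ denote $N$ with two sutures of slope $s$, and let $A(s)=SFH(-N_s)$. Half the evaluation of the relative Euler class on $F$ grades $A(s)$. By the adjunction inequality \cite{Ju2}, it is supported in degrees $d$ with
\begin{equation}\label{e:adj}
|d|\leq\tfrac12\bigl(x+|h(s)|\bigr).
\end{equation}
We choose the sign so that structures adapted to $F$ have top degree. The two basic slices for a consecutive pair $(s,s')$ shift degree by $\pm\frac12(h(s')-h(s))$. We call them, and their maps $\sigma_\pm$, positive and negative accordingly.

For $h(s)\neq0$, decomposing $N_s$ along $F$ gives a taut balanced sutured manifold $X$ which does not depend on $s$. Let $\eta$ and $\eta'$ be the structures on $X$ given by Lemma~\ref{l:pair}. Choose $\la_0$ such that $(\la_0,\mu)$ is consecutive and $h(\la_0)>0$, and put $\la_n=\la_0+n\mu$ and $h_n=h(\la_n)$. Glue up $\eta$ to an adapted structure on $N_{\la_0}$. Attaching positive slices gives structures on $N_{\la_n}$ and $N_\mu$, with invariants $e_n$ and $e_\mu$ of top degree. We have $\sigma_+e_n=e_\mu$ for all $n$.

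These structures are again adapted to $F$, and cut open to $\eta$. Indeed, in each slice the annuli extending $F$ carry only crossing arcs and boundary parallel arcs which join adjacent half--discs. They cut the slice into tight solid tori with two longitudinal dividing curves, which only add a collar to $X$.

Filling $N_{\la_0}$ with the standard neighbourhood of a Legendrian knot $K$ gives a positive contact structure on $N(\mu)$. Suppose that it is overtwisted. Then some stabilization of $K$ has overtwisted complement \cite{BO}. Thus $\sigma_-^ae_n=0$ for some $n$ and some $a\geq1$, where $\sigma_-\colon A(\la_j)\to A(\la_{j+1})$.

By (H3), the kernel of this map is the image of $\sigma_+\colon A(-\mu)\to A(\la_j)$. By~\eqref{e:adj} it lies in degrees at least $\frac12(h_j-x)$, that is, within distance $x$ of the top degree. Each application of $\sigma_-$ increases the distance from the top by $q>x$. Therefore $\sigma_-e_n=0$ already, and
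\[
e_n=\sigma_+y,\qquad y\in A(-\mu)\ \text{ of degree }\tfrac12(x-q).
\]
The image of $y$ under $\sigma_-\colon A(-\mu)\to A(\la_n)$ has degree
\[
\tfrac12(x-2q-h_n)<-\tfrac12(x+h_n),
\]
so it vanishes. By (H3) again, $y=\sigma_+z$ with $z\in A(-\la_{n+1})$. Hence $e_\mu=\Phi_Lz$, where the layer $L$ runs through the slopes $-\la_{n+1},-\mu,\la_n,\mu$ and twists by more than $\pi$.

Now make the same construction on $-N$, starting from $\eta'$. If the resulting structure on $-N(\mu)$ is also overtwisted, then $e'_\mu=\Phi_{L'}z'$ for a layer $L'$ which twists by more than $\pi$. By Lemma~\ref{l:pair}, (H1) and (H2),
\[
1=\langle e_\mu,e'_\mu\rangle=\langle\Phi_{L\cup L'}z,z'\rangle=0,
\]
a contradiction.
\end{proof}

\section{Long fillings and the proof of Theorem~\ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix norms on $H^1(M;\R)$ and on each $H_1(T_i;\R)$, and identify $r_i$ with a primitive integral vector. If $U$ is small, the condition $r_i\neq\rho_i$ makes all $|r_i|$ as large as we wish. In particular, $M(r)$ and the manifold $N$ obtained by filling only $T_1,\dots,T_{k-1}$ are hyperbolic \cite{Th}.

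Suppose that $\rho$ is null. If a nonzero class vanishes on all of $\del M$, then $b_1(M(r))>0$, and $M(r)$ has a taut foliation by \cite{Ga}. Otherwise it has one by Proposition~\ref{p:taut}. Such a foliation is approximated by positive and negative tight contact structures \cite{Bo,ET,KR}.

Suppose that $\rho$ is not null. By compactness there is $c>0$ such that, for $U$ small,
\[
\sum_{i=1}^k\frac{|u(r_i)|}{|r_i|}\geq c\,|u|\qquad\text{for all }u\in H^1(M;\R).
\]
Let $u$ be a nonzero integral class on $N$. It vanishes on $r_1,\dots,r_{k-1}$, so $|u(r_k)|\geq c\,|u|\,|r_k|$. Its Thurston norm in $N$ is at most its Thurston norm in $M$, which is at most $C|u|$ for a constant $C$ depending only on $M$. When $|r_k|>C/c$, some component $F$ of a coherent, incompressible, norm minimizing surface dual to $u$ therefore satisfies $|\del F\cdot r_k|>-\chi(F)$. Proposition~\ref{p:crit} completes the proof.
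\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c:all} and~\ref{c:vol}]
A compact set of nonplanar multislopes is covered by finitely many neighbourhoods as in Theorem~\ref{t:main}. Every rational $r$ in the set which shares no coordinate with their centres gives a filling that is tight with some orientation. If $M$ has no coherent planar surface, this applies to the set of all multislopes.

If $\rho$ is planar, filling the rational tori along $\rho$ gives a manifold containing a nonseparating sphere, disc or annulus. This manifold is not hyperbolic. By the $6$--theorem \cite{Ag,La1} and geometrization, some $\rho_i$ is rational of length at most $6$. This proves Corollary~\ref{c:all}.

By the theorem of J{\o}rgensen and Thurston \cite{Th}, infinitely many closed hyperbolic manifolds of bounded volume include a sequence of Dehn fillings of one cusped manifold $M$, with all slopes tending to infinity, which converges geometrically to $M$. Corollary~\ref{c:vol} now follows from Corollary~\ref{c:all}.
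\end{proof}

\end{document}
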